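# A short proof of the Eberlein decomposition for PV inflations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Strungaru split the Dirac comb of a one-dimensional PV unit inflation into a multiple of a model set comb and a remainder. Their theorem says that this splitting induces the Eberlein decomposition of the pair correlations. We give a direct proof. The remainder satisfies the inflation equation and has mean zero, and a monotonicity argument then shows that all its twisted means vanish. The proof also shows that the cut and project scheme must be built on the return module. When the module spanned by the points is larger, the published statement needs a correction, which we supply.

## 1. Statement and comparison with earlier work

### Setting

Let $\varrho$ be a primitive substitution with matrix $M$, whose Perron–Frobenius eigenvalue $\lambda$ is a Pisot–Vijayaraghavan (PV) unit. The tiles are intervals of lengths $\ell_i\in\mathbb Q(\lambda)$, where $\ell M=\lambda\ell$. Take a tiling of $\mathbb R$ grown from a legal seed and fixed by a power of $\varrho$, and replace $\varrho$ by that power.

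Let $\Lambda_i\subset\mathbb Q(\lambda)$ be the set of control points of the tiles of type $i$. These are usually the left endpoints. We allow each $\Lambda_i$ to be translated by an element of $\mathbb Q(\lambda)$, and we do not require different $\Lambda_i$ to be disjoint. Let $T^p_{ij}$ be the set of displacements of the tiles of type $i$ in $\varrho^p(j)$, so that $\#T^p_{ij}=(M^p)_{ij}$. We use three standard properties [TAO, LMS].

* **(I1)** For each $p\ge1$, we have the disjoint union $\Lambda_i=\bigsqcup_j\bigsqcup_{t\in T^p_{ij}}(\lambda^p\Lambda_j+t)$.
* **(I2)** Every patch occurs in all sufficiently large supertiles. So if $r\in\Lambda_i-\Lambda_i$ and $p$ is large, then $r\in T^p_{ij}-T^p_{ij}$ for all $j$.
* **(I3)** Each $\Lambda_i$ is a Delone set, and patch frequencies exist uniformly. So each $\Lambda_i\cap(\Lambda_j-z)$ has a uniform density.

Let $L\subset\mathbb Q(\lambda)$ be a finitely generated group that contains all $\Lambda_i$ and satisfies $\lambda L=L$. The module spanned by the points is an example. By (I1), $T^p_{ij}\subset L$. The Minkowski embedding gives a lattice
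$$\mathcal L=\{(x,x^\star):x\in L\}\subset\mathbb R\times\mathbb R^m,$$
whose density we call $D$. The set $L^\star$ is dense in $\mathbb R^m$, and $(\lambda x)^\star=Qx^\star$ for a linear contraction $Q$ with $|\det Q|=1/\lambda$. The windows $W_i$ are the unique non-empty compact sets such that, for $p=1$ and hence for all $p$,
$$W_i=\bigcup_j\bigcup_{t\in T^p_{ij}}(Q^pW_j+t^\star).\tag{1}$$
As in [BS], put
$$\alpha_i=\frac{\operatorname{dens}\Lambda_i}{D\operatorname{vol}W_i},\qquad \omega_i=\alpha_i\sum_{x\in L,\ x^\star\in W_i}\delta_x,\qquad \nu_i=\delta_{\Lambda_i}-\omega_i .$$

Fix a van Hove sequence $(A_n)$. We write $\widetilde\mu\circledast\nu$ for the vague limit of $|A_n|^{-1}\,\widetilde{\mu|_{A_n}}*\nu|_{A_n}$. For symmetric $A_n$ this is the definition in [BS]. The pair correlations are $\gamma_{ij}=\widetilde{\delta_{\Lambda_i}}\circledast\delta_{\Lambda_j}$.

A measure $\mu$ is *strongly* (or *weakly*) *almost periodic* if $\mu*\varphi$ is Bohr (or weakly) almost periodic for every $\varphi\in C_c(\mathbb R)$. A weakly almost periodic $\mu$ is *null* if every $|\mu*\varphi|$ has mean zero. The *Eberlein decomposition* $\mu=\mu_{\mathsf s}+\mu_0$ is the unique splitting into a strongly almost periodic and a null weakly almost periodic measure [MS].

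The *return module* $R\subseteq L$ is the group generated by the sets $\Lambda_i-\Lambda_i$. By (I1), $\lambda R\subseteq R$. Since $\lambda^{-1}\in\mathbb Z[\lambda]$, in fact $\lambda R=R$.

### Results

**Theorem 1.** For all $i,j$, the following hold.

**(a)** The convolutions below exist, $\widetilde{\omega_i}\circledast\omega_j$ is strongly almost periodic, and
$$\widetilde{\omega_i}\circledast\nu_j=\widetilde{\nu_i}\circledast\omega_j=0,\qquad \gamma_{ij}=\widetilde{\omega_i}\circledast\omega_j+\widetilde{\nu_i}\circledast\nu_j .$$

**(b)** If $L=R$, then $(\gamma_{ij})_{\mathsf s}=\widetilde{\omega_i}\circledast\omega_j$ and $(\gamma_{ij})_0=\widetilde{\nu_i}\circledast\nu_j$.

**(c)** If $L\ne R$, then $\widetilde{\nu_i}\circledast\nu_i$ is not null, so the conclusion of (b) fails.

Parts (a) and (b) are the conclusions of [BS, Theorem 5.1]. That theorem takes $L$ to be "the module spanned by the points" and does not mention $R$. By (c), the condition $L=R$ is necessary, and Section 5 gives a three-letter example in which it fails. So we prove the published statement in every case in which it is true. The following version holds without any condition, and it is the published statement when $L=R$.

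**Corollary 2.** Choose $c_i\in\Lambda_i$ and put $P_i=\{x\in c_i+R:x^\star\in W_i\}$. Then all conclusions of (a) and (b) hold with
$$\omega_i=\frac{\operatorname{dens}\Lambda_i}{\operatorname{dens}P_i}\,\delta_{P_i},\qquad \nu_i=\delta_{\Lambda_i}-\omega_i .$$

### Earlier proofs

Besides standard facts on inflations and their windows, the proof in [BS] uses four ingredients:

1. the Baake–Grimm theorem [BG, Theorem 5.3] on the uniform distribution of $\Lambda_i^\star$ in $W_i$ and the Fourier–Bohr coefficients of $\Lambda_i$;
2. the consistent phase property for primitive inflations [BGM], which builds on [Le];
3. an orthogonality theorem for regular model sets [BS, Theorem 4.5];
4. the Fourier transform of unbounded measures and its relation to the Eberlein decomposition.

Ingredient 3 was generalised by Strungaru [St1] and by Lenz and Strungaru [LS1]. A short Cauchy–Schwarz proof of orthogonality for measures with mutually singular diffraction is in [LS2]. Ingredient 2 follows once the Fourier–Bohr coefficients are known to exist uniformly [Ho, St1]; see also [St2]. These general results take spectral information about $\nu_i$ as input. As far as I know, the shortest existing proof still obtains that information from ingredient 1.

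### What is new

The proof below uses none of the four ingredients. Its idea is to renormalise the *difference* $\nu_i$, instead of computing and comparing the spectra of $\delta_{\Lambda_i}$ and $\omega_i$. One inequality then reduces every twisted mean of $\nu_i$ to its ordinary mean, which is zero by the definition of $\alpha_i$ (Lemma 4). No eigenfunction, limit of a matrix cocycle or diffraction measure appears. I have also not seen (c) or Corollary 2 in the literature.

Several ideas are borrowed. Cancellation along return vectors comes from Solomyak [So] and Bufetov–Solomyak [BuS]. The last step of Lemma 4 is the classical argument behind Pisot's theorem on $\lambda^nx \bmod 1$. The passage from uniform twisted means to correlations goes back to Hof [Ho]. Cut and project schemes over the return module are used, for example, in [BGS].

## 2. Means and windows

Let $\mathcal F$ be the space of bounded functions $u:L\to\mathbb C$ for which $\{x^\star:u(x)\ne0\}$ is bounded. Since $\mathcal L$ is a lattice, each such $u$ has uniformly discrete support in $\mathbb R$. We identify $u$ with the measure $\sum_xu(x)\delta_x$. Put
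$$\|u\|=\limsup_{|I|\to\infty}\frac1{|I|}\Big|\sum_{x\in I}u(x)\Big|,\qquad E(u)=\lim_{|I|\to\infty}\frac1{|I|}\sum_{x\in I}u(x),$$
the latter when it exists. Here $I$ runs over bounded intervals *in arbitrary position*, and sums run over points of $L$. Thus $\|\cdot\|$ is a seminorm and $E$ is translation invariant. We use four textbook facts.

* **(F1)** If $[u,v](z):=E\big(\overline u\,v(\cdot+z)\big)$ exists for every $z\in L$, then $\widetilde u\circledast v$ exists and equals $[u,v]\in\mathcal F$. Indeed, a uniform mean is also the mean along every van Hove sequence. All the approximating measures live on one uniformly discrete set, so vague convergence amounts to convergence of coefficients.
* **(F2)** Lattice points are uniformly distributed: $E\big(h(x^\star)\big)=D\int h$ for every compactly supported Riemann integrable $h$ on $\mathbb R^m$ [Mo, TAO]. This is a form of Weyl's theorem and concerns only $\mathcal L$.
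* **(F3)** For $g\in C_c(\mathbb R^m)$, the measure $\sum_x g(x^\star)\delta_x$ is strongly almost periodic. Indeed, its convolution with $\varphi$ is the restriction to $y=0$ of the continuous $\mathcal L$-periodic function $\sum_x\varphi(s-x)g(x^\star-y)$.
* **(F4)** A translation bounded, positive definite measure is weakly almost periodic [MS].

The next lemma is known; see [Si] and [BG, Section 3]. We include a proof for completeness.

**Lemma 3.** We have $\Lambda_i^\star\subset W_i$, $\operatorname{vol}W_i>0$ and $\operatorname{vol}\partial W_i=0$. The pieces in (1) overlap only in null sets, and $\alpha_i=\alpha$ does not depend on $i$.

*Proof.* By (I1), each $x\in\Lambda_i$ has a predecessor $x_1\in\Lambda_j$ with $x=\lambda x_1+t$. If $q<1$ is the contraction constant of $Q$, then $\operatorname{dist}(x^\star,W_i)\le q\operatorname{dist}(x_1^\star,W_j)$. The successive predecessors of $x$ are bounded, so they take finitely many values. Iterating gives $x^\star\in W_i$.

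Let $B\subset\mathbb R^m$ be an open ball. Each $x\in L$ with $x^\star\in B$ is within bounded distance of some $x'\in\Lambda_i$. The lattice points $(x-x',(x-x')^\star)$ are bounded, so they are finite in number. Hence finitely many translates of $W_i$ cover $B\cap L^\star$. Being closed, they cover $B$. So $W_i$ has non-empty interior.

Suppose that a vector $b\ge0$ satisfies $\lambda b\le Mb$. Pairing with $\ell$ forces equality, so $b$ is a multiple of the positive right eigenvector of $M$. By (I1) and (1), this applies to each of
$$(\operatorname{dens}\Lambda_i)_i,\qquad(\operatorname{vol}W_i)_i,\qquad(\operatorname{vol}\partial W_i)_i .$$
So the $\alpha_i$ are equal. Also, the volumes of the pieces in (1) add up to $\operatorname{vol}W_i$, so the overlaps are null.

For large $p$, some piece $Q^pW_j+t^\star$ lies in the interior of $W_i$. Then the boundaries of the other pieces cover $\partial W_i$. With $b_i=\operatorname{vol}\partial W_i$, this gives $\lambda^pb_i\le(M^pb)_i-b_j=\lambda^pb_i-b_j$. Hence $b_j=0$, and so $b=0$. ∎

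## 3. The key lemma

By Lemma 3, $\nu_i\in\mathcal F$. By (F2) and the definition of $\alpha_i$, we have $E(\nu_i)=0$. Moreover, for each $p$,
$$\nu_i(x)=\sum_j\sum_{t\in T^p_{ij}}\nu_j\big(\lambda^{-p}(x-t)\big)\quad\text{outside a set of uniform density zero.}\tag{2}$$
Indeed, the functions $1_{\Lambda_i}$ satisfy this equation everywhere, by (I1). The functions $\omega_i(x)=\alpha1_{W_i}(x^\star)$ satisfy it unless $x^\star$ lies in two pieces of (1). These overlaps form a compact null set, so (F2) gives density zero.

Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$. A *character* is any homomorphism $\chi$ from $L$ to the unit circle. Call it *internal* if $\chi(x)=e(y\cdot x^\star)$ for some $y\in\mathbb R^m$.

**Lemma 4.** We have $E(\nu_i\chi)=0$ for every internal character $\chi$. If $L=R$, this holds for every character.

*Proof.* Put
$$S(\chi)=\sum_i\ell_i\|\nu_i\chi\|,\qquad\chi_n(x)=\chi(\lambda^nx).$$
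The function $S$ is bounded, and $S(1)=0$.

Multiply (2) by $\chi(x)$, sum over $x\in I$, and substitute $x=\lambda^px'+t$. Replacing the range $\lambda^{-p}(I-t)$ of $x'$ by $\lambda^{-p}I$ costs $O(1)$. Therefore
$$\|\nu_i\chi\|\le\lambda^{-p}\sum_j\Big|\sum_{t\in T^p_{ij}}\chi(t)\Big|\;\|\nu_j\chi_p\|.\tag{3}$$
The sum over $t$ has modulus at most $(M^p)_{ij}$. Since $\ell M^p=\lambda^p\ell$, we get $S(\chi)\le S(\chi_p)$. So $S(\chi_n)$ is non-decreasing, with a finite limit $s\ge S(\chi)$. It suffices to show that $s=0$.

*Internal characters.* Here $\chi_n(x)=e(y\cdot Q^nx^\star)$ tends to $1$ uniformly on the support of each $\nu_i$. Hence $s=S(1)=0$.

*Arbitrary characters, when $L=R$.* Suppose that $s>0$. Take $0\ne r\in\Lambda_i-\Lambda_i$, and choose $p$ as in (I2). For every $j$, two elements of $T^p_{ij}$ differ by $r$, so
$$\Big|\sum_{t\in T^p_{ij}}\chi_n(t)\Big|\le(M^p)_{ij}-\varepsilon_n,\qquad\text{where }\varepsilon_n=2-|1+\chi_n(r)|\ge0.$$
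Apply (3) to $\chi_n$, using this bound in row $i$ and the trivial bound in the other rows. With $c=\lambda^{-p}\ell_i/\max_j\ell_j$, we obtain
$$S(\chi_n)\le(1-c\,\varepsilon_n)\,S(\chi_{n+p}).$$
Both values of $S$ tend to $s>0$. So $\varepsilon_n\to0$, that is, $\chi_n(r)\to1$. Such $r$ generate $L$, and hence $\chi_n\to1$ pointwise on $L$.

Choosing the smallest arguments of $\chi_n$ on a basis of $L$, we can write
$$\chi_n(x)=e(k_nx+y_n\cdot x^\star)\quad\text{with }(k_n,y_n)\to0\text{ in }\mathbb R\times\mathbb R^m .$$
Since $\chi_{n+1}(x)=\chi_n(\lambda x)$, the vector $(k_{n+1}-\lambda k_n,\ y_{n+1}-Q^{\mathsf T}y_n)$ lies in the dual lattice of $\mathcal L$. It tends to $0$, so it is eventually $0$. Thus $k_{n+1}=\lambda k_n$ for large $n$. As $\lambda>1$ and $k_n\to0$, this forces $k_n=0$ for large $n$. Then $\chi_n$ is internal, and the first case gives $s=0$, a contradiction. ∎

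## 4. Proof of Theorem 1(a) and (b)

**(a)** Let $h$ be the indicator function of a translate of a window, and let $P$ be a trigonometric polynomial on $\mathbb R^m$. We have $|\nu_j(x)|\le(1+\alpha)1_{W_j}(x^\star)$. So Lemma 4 and (F2) give
$$\|\nu_j\,h(x^\star)\|=\|\nu_j\,(h-P)(x^\star)\|\le(1+\alpha)D\int_{W_j}|h-P| .$$
Trigonometric polynomials are dense in $L^1(W_j)$, so $E(\nu_j\,h(x^\star))=0$. Every translate of $\omega_i$ by an element of $L$ has the form $\alpha h(x^\star)$. Hence $[\omega_i,\nu_j]=[\nu_i,\omega_j]=0$ for all $i,j$.

By (F2), $[\omega_i,\omega_j](z)=g_{ij}(z^\star)$, where
$$g_{ij}(y)=\alpha^2D\operatorname{vol}\big(W_i\cap(W_j-y)\big).$$
This function is continuous with compact support. So $[\omega_i,\omega_j]$ is strongly almost periodic by (F3).

Finally, $\gamma_{ij}=[1_{\Lambda_i},1_{\Lambda_j}]$ exists by (I3). By sesquilinearity, $[\nu_i,\nu_j]$ exists and equals $\gamma_{ij}-[\omega_i,\omega_j]$. Now (F1) gives (a).

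**(b)** By (a), it remains to show that the real-valued function $\eta=[\nu_i,\nu_j]$ is a null weakly almost periodic measure.

By polarisation, $\eta$ is a linear combination of four autocorrelations $[u,u]$. Each is positive definite, both as a measure on $\mathbb R$ and as a function on $L\cong\mathbb Z^{m+1}$. So $\eta$ is weakly almost periodic by (F4). By the Herglotz–Bochner theorem, there is also a finite complex measure $\sigma$ on the torus of characters such that
$$\eta(z)=\int\chi(z)\,d\sigma(\chi)\qquad(z\in L).$$

For each character $\chi$,
$$\frac1{|I|}\sum_{z\in I}\eta(z)\chi(z)=E_x\Big(\nu_i(x)\overline{\chi(x)}\cdot\frac1{|I|}\sum_{x'\in x+I}\nu_j(x')\chi(x')\Big).\tag{4}$$
Here the sum and the mean may be exchanged because only the finitely many $z\in I$ with $z^\star\in W_j-W_i$ contribute.

By Lemma 4, the inner average in (4) tends to $0$ uniformly in $x$ as $|I|\to\infty$. So the left side tends to $0$ for each $\chi$. It is also bounded uniformly in $\chi$ and in $|I|\ge1$. Integrating it against $\sigma$ and using dominated convergence gives
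$$E(\eta^2)=0 .$$
Since $\eta$ has uniformly discrete support, Cauchy–Schwarz gives $E(|\eta|)=0$. Hence $|\eta*\varphi|\le|\eta|*|\varphi|$ has mean zero for every $\varphi\in C_c(\mathbb R)$. ∎

## 5. The role of the return module

**Proof of Theorem 1(c).** The measure $\gamma_{ii}$ is supported in $R$. So $\eta=[\nu_i,\nu_i]$ satisfies $\eta(z)=-g_{ii}(z^\star)$ on $L\setminus R$. The Minkowski embedding of $R$ is a proper sublattice of $\mathcal L$, of density $D'<D$. Applying (F2) to both lattices gives
$$E\big(|\eta|\,1_{L\setminus R}\big)=(D-D')\int g_{ii}>0 .$$
If $\varphi\ne0$ has sufficiently small support, then $|\eta*\varphi|=|\eta|*|\varphi|$. This function does not have mean zero. ∎

**Example.** Consider
$$a\mapsto ca,\qquad b\mapsto bc,\qquad c\mapsto cab,$$
with lengths $(1,1,\sqrt2)$ and PV unit $\lambda=1+\sqrt2$. We have
$$\varrho^2(a)=cabca,\qquad\varrho^2(b)=bccab,\qquad\varrho^2(c)=cabcabc.$$
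So $\varrho$ is primitive, and the legal seed $c|c$ generates a fixed point of $\varrho^2$. This fixed point is aperiodic because $\lambda$ is irrational.

Since $\varrho(ab)=c\,ab\,c$ and $\varrho(c)=c\,ab$, the tiling consists of blocks $ab$ of length $2$ and blocks $c$ of length $\sqrt2$. The left endpoints therefore satisfy $\Lambda_a,\Lambda_c\subset2\mathbb Z+\sqrt2\,\mathbb Z$ and $\Lambda_b=\Lambda_a+1$. The points span $L=\mathbb Z[\sqrt2]$, whereas $R\subseteq2\mathbb Z+\sqrt2\,\mathbb Z$. So case (c) does occur under the literal hypotheses of [BS, Theorem 5.1].

**Proof of Corollary 2.** The sets $\Lambda_i-c_i$ are another choice of control points. Their displacement sets are $T^p_{ij}+\lambda^pc_j-c_i$, and their windows are $W_i-c_i^\star$. They lie in $R$ and have return module $R$. Apply Theorem 1(a) and (b) to them with $L=R$, and translate the $i$-th measures back by $c_i$. This translates each $(i,j)$ convolution by $c_j-c_i$, which preserves all the conclusions. ∎

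## Appendix: the general orthogonality theorem

We did not need [BS, Theorem 4.5], but it too has a short proof. We keep the approximation of the window from [BS]. One exchange of sum and integral replaces the double smoothing and the cluster point argument used there.

**Proposition 5.** Let $\mu$ be a translation bounded measure on $\mathbb R^d$ whose Fourier–Bohr coefficients all vanish along a symmetric van Hove sequence $(A_n)$. Let $P$ be a regular model set with window $W$ in any cut and project scheme $(\mathbb R^d,H,\mathcal L)$. Then $\mu\circledast\delta_P=0$.

*Proof.* Let $L$ be the projection of $\mathcal L$ to $\mathbb R^d$, and let $D$ be the density of $\mathcal L$. Fact (F3) holds in this generality with the same proof. Fact (F2) holds along $(A_n)$ for $1_W$ and for $h\in C_c(H)$ [Mo].

Fix $\varphi\in C_c(\mathbb R^d)$ with support $K$, and put $F_h(s)=\sum_{x\in L}h(x^\star)\varphi(s+x)$. By the van Hove property,
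$$(\mu|_{A_n}*\delta_P|_{A_n})(\varphi)=\int_{A_n}F_{1_W}\,d\mu+o(|A_n|).$$
Given $\varepsilon>0$, choose $h\in C_c(H)$ with $h\ge1_W$ and $\int(h-1_W)<\varepsilon$. By (F3), $F_h$ is a uniform limit of trigonometric polynomials. Since $|\mu|(A_n)=O(|A_n|)$, the hypothesis gives $\int_{A_n}F_h\,d\mu=o(|A_n|)$.

With $C=\sup_x\int|\varphi(s+x)|\,d|\mu|(s)<\infty$, fact (F2) and the van Hove property give
$$\int_{A_n}|F_h-F_{1_W}|\,d|\mu|\le C\sum_{x\in L\cap(K-A_n)}(h-1_W)(x^\star)\le\big(CD\varepsilon+o(1)\big)|A_n| .$$
Divide by $|A_n|$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

## References

* **[BG]** M. Baake, U. Grimm, *Fourier transform of Rauzy fractals and point spectrum of 1D Pisot inflation tilings*, Doc. Math. 25 (2020); arXiv:1907.11012.
* **[BGM]** M. Baake, F. Gähler, N. Mañibo, *Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction*, Commun. Math. Phys. 370 (2019).
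* **[BGS]** M. Baake, F. Gähler, L. Sadun, *Dynamics and topology of the Hat family of tilings*, arXiv:2305.05639.
* **[BS]** M. Baake, N. Strungaru, *Eberlein decomposition for PV inflation systems*, Lett. Math. Phys. 111 (2021), 59; arXiv:2005.06888.
* **[BuS]** A. I. Bufetov, B. Solomyak, *On the modulus of continuity for spectral measures in substitution dynamics*, Adv. Math. 260 (2014); arXiv:1305.7373.
* **[Ho]** A. Hof, *On diffraction by aperiodic structures*, Commun. Math. Phys. 169 (1995).
* **[Le]** D. Lenz, *Continuity of eigenfunctions of uniquely ergodic dynamical systems and intensity of Bragg peaks*, Commun. Math. Phys. 287 (2009).
* **[LMS]** J.-Y. Lee, R. V. Moody, B. Solomyak, *Consequences of pure point diffraction spectra for multiset substitution systems*, Discrete Comput. Geom. 29 (2003).
* **[LS1]** D. Lenz, N. Strungaru, *Diffraction as a unitary representation and the orthogonality of measures with respect to the reflected Eberlein convolution*, arXiv:2402.01044.
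* **[LS2]** D. Lenz, N. Strungaru, *Eberlein convolution as an inner product and quantitative Bombieri–Taylor results*, arXiv:2609.19501.
* **[Mo]** R. V. Moody, *Uniform distribution in model sets*, Canad. Math. Bull. 45 (2002).
* **[MS]** R. V. Moody, N. Strungaru, *Almost periodic measures and their Fourier transforms*, in *Aperiodic Order, Vol. 2*, Cambridge University Press, 2017.
* **[Si]** B. Sing, *Pisot Substitutions and Beyond*, PhD thesis, Universität Bielefeld, 2006.
* **[So]** B. Solomyak, *Dynamics of self-similar tilings*, Ergodic Theory Dynam. Systems 17 (1997).
* **[St1]** N. Strungaru, *On the orthogonality of measures of different spectral type with respect to twisted Eberlein convolution*, arXiv:2111.02547.
* **[St2]** N. Strungaru, *Continuous diffraction spectrum and the uniform vanishing of Fourier–Bohr coefficients*, arXiv:2606.27553.
* **[TAO]** M. Baake, U. Grimm, *Aperiodic Order, Vol. 1: A Mathematical Invitation*, Cambridge University Press, 2013.
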